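# Heterotic Little Strings on Non-Abelian ALE Spaces: An Exact Criterion for T-duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the heterotic T-dualities among the little string theories (LSTs) of $E_8\times E_8$ and $Spin(32)/\mathbb Z_2$ five-branes at all $D$- and $E$-type singularities, for arbitrary flat connections at infinity. Two theories are T-dual if and only if they have the same 2-group constant $\widehat\kappa_R$ and the same *core*, a group-theoretic datum computed from the flat connection. The flavor lattices of the dual frames of a theory fill exactly one genus. We derive the exceptional dualities proposed by Del Zotto, Liu and Oehlmann, and we disprove their conjecture that matching numerical invariants suffices. Our counterexamples have identical flavor algebras, 2-group constants and Coulomb branch dimensions, but different 5d Higgs branches.

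## 1 Introduction

This paper is about the T-dualities of heterotic five-branes probing $\mathbb C^2/\Gamma$ with $\Gamma\subset SU(2)$ non-abelian. The subject goes back to Aspinwall and Morrison [2] and to Blum and Intriligator [3, 4]. Del Zotto, Liu and Oehlmann [1] constructed the $E_8\times E_8$ theories with non-trivial flat connections. They proposed $Spin(32)/\mathbb Z_2$ duals by matching the flavor rank, the 5d Coulomb branch dimension $d_{CB}$ and the 2-group constants, and conjectured that this matching is sufficient.

Many individual dualities have since been realized geometrically [5–7], and more candidates have come from Higgs branches [8] and twisted reductions [9]. The most recent systematic study we know of [10] sorts the $Spin(32)/\mathbb Z_2$ quivers into orbits with equal invariants. It leaves open whether these orbits are duality classes, and reports no known example to the contrary.

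We replace the matching conditions with a necessary and sufficient one. The results are:

- A T-duality criterion valid for every non-abelian $\Gamma$, both gauge groups and every holonomy (Theorem 1).
- A construction and count of all dual frames of a given theory (Theorem 2).
- Counterexamples to the sufficiency conjecture on $D_n$ singularities for every even $n\ge 20$.
- On the $E_8$ singularity, an exact condition for a theory of either gauge group to have a dual of the other.

By T-duality we mean the duality inherited from the heterotic string, acting on untwisted circle reductions. The counterexamples exclude any other equivalence of those reductions as well.

Our method is to let the Narain duality group act on the smallest Levi subgroup containing the holonomy. A similar idea was used for flat connections on tori in [13]. The relevance of lattice theory was pointed out in [5], where dual frames are sought among the elliptic fibrations of a K3 fiber. Here the lattice is computed from the holonomy, and no geometry is needed.

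Section 2 fixes conventions and physical inputs. Section 3 proves the criterion. Sections 4 and 5 treat the $D$-type and exceptional singularities. Section 6 discusses whether other dualities can exist.

## 2 A quick review of the heterotic ALE instanton LSTs

### 2.1 The theories on a circle

Let $G$ be $E_8\times E_8$ or $Spin(32)/\mathbb Z_2$. Its cocharacter lattice $\Lambda$ is even and unimodular, and we identify it with the character lattice. Let $\mathfrak g$ be the McKay partner of $\Gamma$, with rank $r$ and Coxeter number $h$.

A theory $\mathcal K(\mu,k)$ is labeled by a holonomy $\mu:\Gamma\to G$ and a total instanton number $k$, which includes the five-branes. The fractional part of $k$ is the Chern–Simons invariant of $\mu$. We take $k$ large enough for the theories to exist. No vector structure is assumed. The flavor group $F(\mu)$ is the centralizer of $\mu(\Gamma)$.

On a circle the charge lattice is $\mathcal L=\Lambda\oplus U$, with $U$ the hyperbolic plane of momentum and winding. A 9d vacuum is a ray $x\subset\mathcal L_{\mathbb R}$ of negative norm. Its gauge group $\widehat G_x$ has maximal torus $\mathcal L_{\mathbb R}/\mathcal L$, and its roots are the norm 2 vectors of $\mathcal L$ orthogonal to $x$.

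Choose a maximal torus $S\subset F(\mu)$, with cocharacter lattice $P\subset\Lambda$. As the radius and the Wilson line in $S$ vary, $x$ sweeps out the hyperbolic space of $P\oplus U$. This family is the *untwisted* reduction. It has no discrete Wilson lines, and the momentum and winding $U(1)$'s have trivial holonomy on $S^3/\Gamma$.

We use two standard physical inputs [4, 11, 12].

**(A)** The reduced LST is determined by the data at infinity: $x$, the holonomy, and the flux $Q=\int_{S^3/\Gamma}H$.

**(B)** An isometry $g$ of $\mathcal L$ preserving the future cone is an exact duality. It induces an isomorphism $\widehat g:\widehat G_x\to\widehat G_{gx}$, unique up to conjugation. It fixes the 9d metric, dilaton and $H$, so it commutes with the decoupling limit.

Accordingly, two theories are **T-dual** if $Q=Q'$ and some $g$ maps a vacuum of the first family to one of the second, with $\widehat g\circ\mu$ conjugate to $\mu'$. The condition on the cone is harmless: $-1_U$ exchanges the two cones and fixes $\mu$.

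### 2.2 The structure constant $\widehat\kappa_R$

The 2-group constant is defined by $dH_{\rm LST}=\widehat\kappa_R\,c_2(R)+\cdots$ [15]. Here $H_{\rm LST}$ is the part of the 10d three-form along the 6d spacetime.

Turn on a principal $SU(2)_R$ bundle $\mathcal P$. The boundary at infinity is $\mathcal P/\Gamma$. Pulling back to $\mathcal P$ trivializes the flat connection and multiplies the flux by $|\Gamma|$. There
$$H=H_{\rm LST}+|\Gamma|\,Q\,\Omega,$$
where $\Omega$ is the Chern–Simons form of $\mathcal P$. It has unit integral on the fiber, and $d\Omega=\pm c_2(R)$.

The source in the 10d Bianchi identity is local in the curvatures, so its $c_2(R)$ term does not depend on $\Gamma$, $\mu$ or $G$. Hence $\widehat\kappa_R=\pm|\Gamma|Q+\text{const}$, with a universal sign and constant. The $\mathfrak{sp}_N$ theory in flat space has $Q=N$ and $\widehat\kappa_R=N+1$, which fixes both.

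The tangent bundle of the ALE space has instanton number $r+1-1/|\Gamma|$, and $Q$ is $k$ minus this number. Therefore
$$\boxed{\widehat\kappa_R=|\Gamma|Q+1=2+|\Gamma|\,(k-r-1).}\tag{2.1}$$
So the conditions $Q=Q'$, $k=k'$ and $\widehat\kappa_R=\widehat\kappa_R'$ are equivalent.

### 2.3 The $Spin(32)/\mathbb Z_2$ quivers

For holonomies with vector structure we recall the quivers of [3]. Let $\rho_i$ be the irreducible representations of $\Gamma$, with $\rho_0$ trivial. Let $n_i$ be their dimensions and $\epsilon_i$ their Frobenius–Schur indicators. Write the vector representation as $W=\bigoplus w_i\rho_i$.

Let $\mathsf G$ be the inverse Cartan matrix of $\mathfrak g$, extended by zero on the affine node. The gauge algebras are $\mathfrak{sp}_{V_i/2}$, $\mathfrak{so}_{V_i}$ and $\mathfrak{su}_{V_i}$ for real, pseudoreal and conjugate pairs of complex $\rho_i$, where
$$V=V_0\,n+\mathsf G\,(w-16\epsilon).\tag{2.2}$$

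The little string charges are $n_i$, $n_i/2$ and $n_i$ on the three kinds of node. Since $n\cdot\epsilon=2$, summing dual Coxeter numbers gives $\widehat\kappa_R=2+\frac12\, n\cdot V$.

Put $a_i=\sum_jn_j\mathsf G_{ji}$ and $b_i=\sum_j\mathsf G_{ji}$. Let $o$ be the number of orthogonal nodes with $V_i$ odd. Up to constants depending only on $\Gamma$,
$$\widehat\kappa_R=\tfrac12|\Gamma|V_0+\tfrac12\,a\cdot w,\qquad d_{CB}=\tfrac12hV_0+\tfrac12\,b\cdot w-\tfrac12\,o.\tag{2.3}$$
Closed forms of this kind also appear in [10]. The first formula agrees with (2.1), because $k=V_0/2+a\cdot w/(2|\Gamma|)$ up to a constant [3].

## 3 The T-duality criterion

### 3.1 The core of a flat connection

Let $L=Z_G(S)$. This is a connected Levi subgroup containing $\mu(\Gamma)$. Since $S$ is maximal in $F(\mu)$ and central in $L$,
$$Z(L)^0=Z_L(\mu)^0=S.\tag{3.1}$$
Thus $L=J\cdot S$ with $J=[L,L]$. The cocharacter lattice of $J$ is $\Lambda_J=P^\perp\subset\Lambda$. The characters of $L$ are the $e^p$ with $p\in P$.

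Define
$$\mathcal C=J\cdot\mu(\Gamma),\qquad \Sigma=\mathcal C\cap S,\qquad \Phi=\{p\in P:\ e^p\circ\mu=1\}.$$
We call the pair $(\mathcal C,\Sigma)$, together with the map $\mu:\Gamma\to\mathcal C$, the **core**. We call $\Phi$ the **flavor lattice**.

Pontryagin duality in the torus $L/J$ shows that $\mathcal C$ is the common kernel of the characters in $\Phi$. Hence
$$\mathcal C=J\cdot\Sigma,\qquad \Sigma=\Phi^*/P,\qquad J\cap S=P^*/P,\qquad \mathcal C/J=\Phi^*/P^*.\tag{3.2}$$
The last group is a quotient of $\Gamma^{\rm ab}$. It is therefore cyclic or $\mathbb Z_2\times\mathbb Z_2$.

Let $\sigma=\exp(2\pi is)\in\Sigma$ have order $m$ in $\mathcal C/J$. Then $s\cdot P\subset\frac1m\mathbb Z$, so
$$q(\sigma)=\tfrac12s^2\ \bmod\ \tfrac1m\mathbb Z$$
is well defined.

An **isomorphism of cores** is a group isomorphism $\phi:\mathcal C\to\mathcal C'$ with $\phi(\Sigma)=\Sigma'$ and $\phi\circ\mu=\mu'$. The definition does not refer to the ambient groups $G$ and $G'$.

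**Theorem 1.** *The theories $\mathcal K(\mu,k)$ and $\mathcal K(\mu',k')$ are T-dual if and only if $\widehat\kappa_R=\widehat\kappa_R'$ and there is an isomorphism of cores preserving $q$. In that case the duality identifies the entire families of radii and Wilson lines. For $\mathfrak g=\mathfrak e_6,\mathfrak e_7,\mathfrak e_8$ the condition on $q$ can be dropped.*

The last sentence is proved in Section 5.1.

For an even lattice $N$, let $A_N=N^*/N$ be its discriminant group, with quadratic form $y^2/2 \bmod 1$. We use the following theorem of Nikulin [14, Cor. 1.13.3 and Thm. 1.14.2].

> Let $N$ be even and indefinite, and suppose $A_N$ can be generated by $\operatorname{rk}N-2$ elements. Then $N$ is determined by its signature and $A_N$, and $O(N)\to O(A_N)$ is surjective.

Every lattice $\Phi\oplus U$ satisfies these hypotheses.

### 3.2 Necessity

Let $\widehat S=S\times U(1)^2$ be the torus of $P\oplus U$. A root orthogonal to $P\oplus U$ is a root of $L$. So the centralizer of $\widehat S$ in $\widehat G_x$ is $\widehat L=L\times U(1)^2$, for every $x$ in the family. By (3.1), $\widehat S$ is then a maximal torus of the centralizer of $\mu$ in $\widehat G_x$.

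Suppose $g$ is a T-duality. Maximal tori are conjugate, so after an inner automorphism we have $\widehat g\circ\mu=\mu'$ and $\widehat g(\widehat S)=\widehat S'$. Then $\widehat g$ maps $\widehat L$ to $\widehat L'$, hence $J$ to $J'$, $\mathcal C$ to $\mathcal C'$ and $\Sigma$ to $\Sigma'$.

Inner automorphisms preserve the invariant form, so the induced map $P\oplus U\to P'\oplus U$ is an isometry. The function $q$ can be computed from any logarithm in $(P\oplus U)_{\mathbb R}$, so it is preserved. Equality of $\widehat\kappa_R$ follows from (2.1).

### 3.3 Sufficiency

Let $\phi$ be an isomorphism of cores preserving $q$. We construct $g$ in four steps.

**Step 1: the semisimple part.** Conjugate $\mu'$ in $J'$ so that $\phi$ matches the chosen maximal tori of $J$ and $J'$. All roots have norm 2, so $\phi$ induces an isometry $\phi_J:\Lambda_J\to\Lambda_{J'}$.

The restriction of $\phi$ to $J\cap S=A_P$ is an isomorphism $\phi_P:A_P\to A_{P'}$. For $z\in\Lambda_J^*$ and $y\in P^*$, the condition $z+y\in\Lambda$ is the same as $\exp(2\pi iz)=\exp(-2\pi iy)$. Therefore
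$$z+y\in\Lambda\iff\phi_Jz+\phi_Py\in\Lambda'.\tag{3.3}$$
Both $\Lambda$ and $\Lambda'$ are even, and every $y\in P^*$ has such a partner $z$. It follows that $\phi_P$ preserves the discriminant form.

**Step 2: the abelian part.** Choose $\sigma_i=\exp(2\pi is_i)\in\Sigma$ whose classes form a basis of $\mathcal C/J$, with orders $m_i$. There are at most two, and if there are two then $m_1=m_2=2$. Write $\phi(\sigma_i)=\exp(2\pi is_i')$.

The groups $P/\Phi$ and $\Phi^*/P^*$ are dual. So there are $p_i\in P$ with
$$p_i\cdot s_j\equiv\delta_{ij}/m_i\pmod 1,\tag{3.4}$$
and likewise $p_i'\in P'$.

Preservation of $q$ on $\sigma_i$ and on $\sigma_1\sigma_2$ gives $s_i^2/2\equiv s_i'^2/2$ modulo $1/m_i$, and $s_1\cdot s_2\equiv s_1'\cdot s_2'$ modulo $1/2$. We are free to shift $s'_i$ by elements of $P'$. Modulo 1:

- Adding $p_i'$ to $s_i'$ changes $s_i'^2/2$ by $1/m_i$ and leaves $s_1'\cdot s_2'$ fixed.
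- Adding $p_2'$ to $s_1'$ changes $s_1'\cdot s_2'$ by $1/2$ and leaves both $s_i'^2/2$ fixed.

We may thus arrange
$$s_i^2/2\equiv s_i'^2/2,\qquad s_1\cdot s_2\equiv s_1'\cdot s_2'\pmod 1.\tag{3.5}$$

**Step 3: an isometry $A_\Phi\to A_{\Phi'}$.** The map $y\mapsto([y],\,y\cdot s_i\bmod 1)$ embeds $P^*/\Phi$ in $A_P\times\prod_i\mathbb Q/\mathbb Z$. By (3.4) its image is exactly
$$\{(\alpha,\theta_i):\ m_i\theta_i\equiv\alpha\cdot[m_is_i]\}.$$
We have $\phi_P[m_is_i]=[m_is_i']$, because $\phi(\sigma_i^{m_i})=\phi(\sigma_i)^{m_i}$. So $(\alpha,\theta)\mapsto(\phi_P\alpha,\theta)$ defines an isomorphism
$$\psi:P^*/\Phi\to P'^*/\Phi'.$$
It preserves $y^2/2$, and $\psi(y)\cdot s_i'\equiv y\cdot s_i$. By (3.5) it sends $m_is_i$ to $m_is_i'$.

The group $A_\Phi$ is generated by $P^*/\Phi$ and the $s_i$. The only relations are those expressing $m_is_i$ as elements of $P^*/\Phi$. Hence $s_i\mapsto s_i'$ extends $\psi$ to an isomorphism $A_\Phi\to A_{\Phi'}$, and by (3.5) this is an isometry.

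**Step 4: gluing.** Both $\Phi$ and $\Phi'$ have rank $16-\operatorname{rk}J$. By Nikulin's theorem, $\psi$ is induced by an isometry $g_0:\Phi\oplus U\to\Phi'\oplus U$.

The subgroup $P/\Phi$ is the kernel of $P^*/\Phi\to A_P$, so $\psi$ maps it to $P'/\Phi'$. Therefore $g_0$ maps $P\oplus U$ to $P'\oplus U$ and induces $\phi_P$. It also sends $s_i$ to $s_i'$ modulo $P'\oplus U$.

By (3.3), $\phi_J\oplus g_0$ extends to an isometry $g$ of the Narain lattices. The maps $\phi$ on $J$ and $g_0$ on $\widehat S$ agree on $J\cap\widehat S$. Together they give an isomorphism $\widehat L\to\widehat L'$ inducing $g$, which is the restriction of $\widehat g$ up to conjugation.

This isomorphism equals $\phi$ on $J$ and on each $\sigma_i$, hence on all of $\mathcal C$. So it carries $\mu$ to $\mu'$. Finally, $g$ maps the whole hyperbolic space of $P\oplus U$ onto that of $P'\oplus U$. $\square$

### 3.4 All the dual frames

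We count frames $(G',\mu')$ up to conjugation and exchange of the two $E_8$ factors. Let $B\subset O(A_\Phi)$ be the subgroup induced by the self-dualities of the theory.

**Theorem 2.** *A lattice $\Phi'$ is the flavor lattice of a theory T-dual to $\mathcal K(\mu,k)$ if and only if it lies in the genus of $\Phi$. The frames with flavor lattice $\Phi'$ correspond bijectively to the double cosets $B\backslash O(A_\Phi)/\overline{O(\Phi')}$, where the bar denotes the image under a fixed identification $A_{\Phi'}\cong A_\Phi$.*

*Proof.* By Section 3.2, a T-duality gives an isometry $\Phi\oplus U\cong\Phi'\oplus U$. So each frame defines a hyperbolic plane $U'\subset\Phi\oplus U$ with complement $\Phi'$, and $\Phi'$ is in the genus of $\Phi$.

Conversely, take any hyperbolic plane $U'\subset\Phi\oplus U$. Its complement $\Lambda'$ in $\mathcal L$ is even, unimodular and positive definite of rank 16, so it defines a heterotic gauge group $G'$. It contains $\Lambda_J$. Hence $\widehat L=L'\times U(1)^2$ for a Levi subgroup $L'\subset G'$.

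The projection to $U(1)^2$ is given by characters in $U'$, and these are trivial on $\mu$. So $\mu$ defines a map $\mu':\Gamma\to L'$. By (3.1), $Z(L')^0$ is a maximal torus of $F(\mu')$. The flavor lattice of $\mu'$ is therefore the complement of $U'$ in $\Phi\oplus U$. By Nikulin's theorem, every lattice in the genus is such a complement.

Two planes give the same frame exactly when a self-duality relates them. An isometry of $\Phi\oplus U$ acting trivially on $A_\Phi$ extends to a self-duality, by Step 4 with $\phi=\mathrm{id}$. The self-dualities thus act through the full preimage of $B$.

The planes with complement isometric to $\Phi'$ form the coset space $O(\Phi\oplus U)/(O(\Phi')\times O(U))$. Since $O(\Phi\oplus U)\to O(A_\Phi)$ is onto, their orbits are the stated double cosets. $\square$

The final counting step is the one used for elliptic fibrations of K3 surfaces in [17].

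**Remarks.**

1. With vector structure, write $W=W_0\oplus\bigoplus_\alpha(\rho_\alpha\oplus\bar\rho_\alpha)$, where $W_0$ is a multiplicity-free sum of real irreducible representations. Then $L$ has Lie algebra $\mathfrak{so}(W_0)\oplus\bigoplus_\alpha\mathfrak u(\rho_\alpha)$, so $J$ is read off from the quiver.

2. Suppose $\mu(\Gamma)\subset J$. Then $\mathcal C=J$, and $\Sigma=\Lambda_J^*/\Lambda_J$ and $q$ are determined by $J$. If $J$ is also simply connected, the core is an unordered list of maps from $\Gamma$ to the simple factors of $J$, each taken up to automorphisms of that factor. We call these maps **blocks**.

3. Levi subgroups of $E_8\times E_8$ always have simply connected $J$. The core does not record which $E_8$ contains a given block. Moving blocks between the two M9 branes at fixed $\widehat\kappa_R$ is therefore a T-duality, whenever the blocks fit.

## 4 D-type cases: matching invariants are not enough

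Take $\mathfrak g=D_{M+2}$ with $M$ even, so that $|\Gamma|=4M$ and $h=2M+2$. Let $\rho_j$ be the two-dimensional representation in which the element of order $2M$ has eigenvalues $e^{\pm i\pi j/M}$. For $0<j<M$ it is irreducible. It is real for even $j$ and pseudoreal for odd $j$.

In that range the inverse Cartan matrix gives
$$\mathsf G_{jl}=\min(j,l)+1,\qquad a(\rho_j)=j(2M-j)+2M,\qquad b(\rho_j)=\tfrac12(j+1)(2M+2-j).\tag{4.1}$$
The formula for $a$ holds for all $0\le j\le 2M$ if $a$ is extended additively. This follows from the identity
$$a(\rho)=\sum_{\gamma\ne1}\frac{\dim\rho-\chi_\rho(\gamma)}{2-\chi_{\rho_1}(\gamma)},$$
which is the case of a trivial first index in [3, eq. (2.7)].

Consider the holonomies
$$W=24\cdot\mathbf 1\oplus W_0,\qquad W_0=\rho_{j_1}\oplus\rho_{j_2}\oplus\rho_{j_3}\oplus\rho_{j_4},$$
with even labels $0<j_1<j_2<j_3<j_4<M$ and $\sum j_\alpha\equiv0\bmod 4$. The congruence ensures that $W_0$ lifts to $Spin(8)$ and that (2.2) has even entries on all symplectic nodes.

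All these theories have flavor algebra $\mathfrak{so}_{24}$, flavor lattice $D_{12}$, and the same $\widehat\kappa_F$ and $\widehat\kappa_{\mathscr P}$. The core is the single block $\Gamma\to Spin(8)$.

By (4.1), an orthogonal node $l$ has $V_l$ odd exactly when $j_1<l<j_2$ or $j_3<l<j_4$. Hence $o=\frac12(j_2-j_1+j_4-j_3)$. Introduce the even integer $t=V_0+\frac12\sum j_\alpha$. Up to constants depending only on $M$, equation (2.3) becomes
$$\widehat\kappa_R=2Mt-\tfrac12\sum j_\alpha^2,\qquad d_{CB}=(M+1)\,t-\tfrac14\sum j_\alpha^2-\tfrac12(j_2+j_4).\tag{4.2}$$

We also need the adjoint representation $\Lambda^2W_0$. It consists of four copies of the sign character $\det\rho_{j_1}$, together with $\rho_{j_\beta+j_\alpha}\oplus\rho_{j_\beta-j_\alpha}$ for each $\alpha<\beta$. Therefore
$$a(\Lambda^2W_0)=4M\,(j_2+2j_3+3j_4)-6\sum j_\alpha^2+\text{const}.\tag{4.3}$$

For even $M\ge18$, take the following four holonomies with a common large value of $t$.

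| | $(j_1,j_2,j_3,j_4)$ | $\sum j_\alpha^2$ | $j_2+j_4$ | $j_2+2j_3+3j_4$ |
|---|---|---|---|---|
| I | $(2,4,6,16)$ | 312 | 20 | 64 |
| II | $(4,6,8,14)$ | 312 | 20 | 64 |
| III | $(2,6,12,16)$ | 440 | 22 | 78 |
| IV | $(6,8,12,14)$ | 440 | 22 | 74 |

By (4.2), I and II share all the numerical invariants of [1, 10]. So do III and IV.

**I and II are T-dual.** For a suitable lift of I, a half-spin representation has labels $\frac12(\pm2\pm4\pm6\pm16)$ with an even number of minus signs. These are $\pm4,\pm6,\pm8,\pm14$. Triality therefore maps this block to a lift of II, and Theorem 1 applies. The equality of invariants in (4.2) is an independent check.

**III and IV are not T-dual.** Isomorphic cores have isomorphic adjoint representations, and (4.3) distinguishes these two for any choice of lifts.

There is also a proof that does not use our definition of T-duality. Any equivalence between the two 5d families identifies their Higgs branches at generic masses.

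For generic $x$, the non-abelian part of the 9d gauge group is $Spin(8)$. No abelian flux can be turned on supersymmetrically, since its charge vector would have to be orthogonal to $x$. The Higgs branch thus consists of the ALE moduli and the $Spin(8)$ instantons of charge $k$ with holonomy $W_0$. Strata with pointlike instantons have smaller dimension. The index theorem [3, eq. (2.6)] gives the quaternionic dimension
$$\dim\mathcal H_{\rm generic}=r+6k-\frac{a(\Lambda^2W_0)}{2|\Gamma|}.$$
Theories III and IV have equal $k$ by (2.1). Then (4.3) gives
$$\boxed{\dim\mathcal H_{\rm generic}({\rm IV})-\dim\mathcal H_{\rm generic}({\rm III})=2.}$$

The quiver confirms this number. Its hypermultiplet count minus its vector count is [3, eq. (5.6)]
$$\tfrac14V\cdot w+\tfrac72V\cdot\epsilon=15V_0+\tfrac14\,w\mathsf Gw-\tfrac12\,\epsilon\,\mathsf Gw+\text{const}.$$
From III to IV the three terms change by $-30$, $+9$ and $-1$, for a total of $-22$. Generic masses lift $12V_0$ hypermultiplets, and that number changes by $-24$. The massless count therefore increases by 2.

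By Theorem 1, III is also dual to the $E_8\times E_8$ theory with the same block in one $E_8$. That theory and IV form a counterexample of the mixed type considered in [1].

## 5 Heterotic instantons on exceptional singularities

### 5.1 The constant $\widehat\kappa_R$ determines $q$

We now prove the last sentence of Theorem 1. Let $\phi$ be an isomorphism of cores and suppose $\widehat\kappa_R=\widehat\kappa_R'$. If $\mathcal C=J$, the proof in Section 3.3 does not use $q$. Otherwise $\mathcal C/J=\Gamma^{\rm ab}=\mathbb Z_m$, with $m=3$ for $\mathfrak e_6$ and $m=2$ for $\mathfrak e_7$.

Let $\sigma=\exp(2\pi is)\in\Sigma$ generate $\mathcal C/J$, and write $\phi(\sigma)=\exp(2\pi is')$. The compact connected group
$$\mathcal G=(J\times\mathbb R)/\langle(\sigma^{-m},m)\rangle$$
contains $\mathcal C$, through $j\sigma^l\mapsto(j,l)$. It has maps to $G$ and $G'$,
$$(j,\tau)\mapsto j\exp(2\pi i\tau s),\qquad (j,\tau)\mapsto\phi(j)\exp(2\pi i\tau s'),$$
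which restrict on $\mathcal C$ to the inclusion and to $\phi$. It also has the character $\chi(j,\tau)=e^{2\pi i\tau/m}$.

For a compact connected group, $H^4(B\mathcal G,\mathbb Z)$ is the group of Weyl-invariant integral quadratic forms on the cocharacter lattice [16, Thm. 6]. The instanton classes of $G$ and $G'$ pull back to forms that differ by $\frac12\tau^2(s^2-s'^2)$. So the two classes differ by
$$\nu\,c_1(\chi)^2,\qquad \nu=\tfrac12m^2(s^2-s'^2)\in\mathbb Z.$$

Pulled back further to $H^4(\Gamma,\mathbb Z)$, the two classes are the Chern–Simons invariants of $\mu$ and $\mu'$. These agree, because $k=k'$. Hence $\nu\,c_1(\chi\circ\mu)^2=0$.

The class $c_1(\chi\circ\mu)$ generates $H^2(\Gamma,\mathbb Z)=\mathbb Z_m$. The linking form of $S^3/\Gamma$ is non-degenerate, so the square of this class has order $m$. Thus $m$ divides $\nu$, which says that $q(\sigma)=q(\phi(\sigma))$. This is the only use of $q$ in Section 3.3. $\square$

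This establishes all the exceptional dualities tabulated in [1, Section 6]. In those tables each $\mu_a$ is trivial, or is an $SU(2)$ or $SU(3)$ block with commutant $E_7$ or $E_6$. The proposed dual contains $\rho\oplus\bar\rho$ in $W$ for each such block $\rho$, so it has the same core.

### 5.2 The case of $\mathfrak g=\mathfrak e_6$

At flavor rank 16 we have $J=1$, and $\mu$ factors through $\mathbb Z_3$. The core is either trivial, or it is $\mathbb Z_3$ with $q\in\{0,\frac19,\frac29\}$ modulo $\frac13$. There are thus exactly four families of duality classes.

Consider the family with core $\mathbb Z_3$ and $q=0$.

- The order 3 elements of $E_8$ with centralizers $E_7U(1)$, $SO(14)U(1)$, $E_6SU(3)$ and $SU(9)$ contribute $9q=1,2,0,1$ respectively.
- The $Spin(32)/\mathbb Z_2$ holonomy with flavor algebra $\mathfrak{so}_{32-2p}\oplus\mathfrak u_p$ has $9q\equiv2p\bmod3$.

The family therefore has exactly nine frames. Five are the $Spin(32)/\mathbb Z_2$ theories with $p=3,6,9,12,15$. The other four are
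$$E_6SU(3)\times E_8,\quad E_6SU(3)\times E_6SU(3),\quad E_7U(1)\times SO(14)U(1),\quad SU(9)\times SO(14)U(1).$$

In (2.3), the holonomy labeled by $p$ shifts $(\widehat\kappa_R,d_{CB})$ by $(16p,8p)$, while one five-brane shifts it by $(24,12)$. So these nine frames have the same numerical invariants as a theory with trivial holonomy. Their core is different, and they form a separate class.

### 5.3 The case of $\mathfrak g=\mathfrak e_8$

Here $\Gamma$ is perfect, so $\mu(\Gamma)\subset J$ always. Theorem 1 takes a simple form: *two theories with simply connected $J$ are T-dual exactly when they have the same blocks and the same $\widehat\kappa_R$.*

A dual with gauge group $G'$ exists exactly when $J$ is isomorphic to the derived group of a Levi subgroup of $G'$. Indeed, transporting $\mu$ along such an isomorphism preserves (3.1), and it preserves the Chern–Simons invariant because the form on $\Lambda_J$ is fixed by the roots. This gives two criteria.

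- A $Spin(32)/\mathbb Z_2$ theory has an $E_8\times E_8$ dual if and only if $J$ is simply connected and its Dynkin diagram is a disjoint union of two subdiagrams of $E_8$.
- An $E_8\times E_8$ theory has a $Spin(32)/\mathbb Z_2$ dual if and only if it admits a presentation
$$J\cong Spin(2m)\times\prod_i SU(N_i),\qquad m\ne1,\quad N_i\ge 2,\quad m+\sum_i N_i\le16,$$
other than one with $m\ge2$, $m+\sum N_i=16$ and all $N_i$ even. The identifications $Spin(4)=SU(2)^2$ and $Spin(6)=SU(4)$ may be used.

To see the exception, note that the derived group of a Levi subgroup of $Spin(32)/\mathbb Z_2$ fails to be simply connected exactly when the span of its roots contains a spinor vector of $\Lambda$. This requires all 16 coordinates to be used and all $N_i$ to be even. For $m\ge2$, a sign flip in the $D_m$ coordinates then always produces the right chirality. For $m=0$ there are two embeddings of opposite chirality, and one of them is simply connected.

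For example, a theory with a $Spin(8)$ block in each $E_8$ has no $Spin(32)/\mathbb Z_2$ dual.

The blocks also determine the numerical invariants. Label the irreducible representations by the Kac labels, ordered as $(\mathbf2,\mathbf3,\mathbf4,\mathbf5,\mathbf6,\mathbf4',\mathbf2',\mathbf3')$. Then
$$a=(119,236,350,460,565,380,191,284),\qquad b=(29,57,84,110,135,91,46,68).$$
One copy of $\mathbf3$, $\mathbf5$, $\mathbf4'$ or $\mathbf3'$ changes the parities of $V$ on the orthogonal nodes $(\mathbf2,\mathbf4,\mathbf6,\mathbf2')$ by $1000$, $1100$, $0001$ or $1111$ respectively.

We normalize (2.3) with the trivial holonomy, which has $(\widehat\kappa_R,d_{CB})=(122+120N,\,52+30N)$ [1]. This gives
$$\widehat\kappa_R\equiv2-\sum_{\rm blocks}c\pmod{120},\qquad d_{CB}=\frac{\widehat\kappa_R+86}4-\sum_{\rm blocks}\delta,\tag{5.1}$$
where each block contributes $c\equiv-\frac12\,a\cdot w$ and $\delta=\frac12(\frac a4-b)\cdot w+\frac o2$. The blocks of classical type are listed below.

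| $SU$ block | $\mathbf2$ | $\mathbf2'$ | $\mathbf3$ | $\mathbf3'$ | $\mathbf4$ | $\mathbf4'$ | $\mathbf5$ | $\mathbf6$ |
|---|---|---|---|---|---|---|---|---|
| $c$ | 1 | 49 | 4 | 76 | 10 | 100 | 20 | 35 |
| $\delta$ | 3/4 | 7/4 | 2 | 3 | 7/2 | 4 | 5 | 25/4 |

| $Spin$ block $W_0$ | $(c,\delta)$ | $Spin$ block $W_0$ | $(c,\delta)$ |
|---|---|---|---|
| $\mathbf{3+5}$ | (12, 4) | $\mathbf{3+3'+4'}$ | (30, 11/2) |
| $\mathbf{3'+5}$ | (108, 5) | $\mathbf{3+4'+5}$ | (62, 13/2) |
| $\mathbf{1+3+4'}$ | (52, 4) | $\mathbf{3'+4'+5}$ | (38, 13/2) |
| $\mathbf{1+3'+4'}$ | (28, 5) | $\mathbf{1+3+3'+5}$ | (110, 13/2) |
| $\mathbf{1+4'+5}$ | (60, 6) | $\mathbf{1+3+3'+4'+5}$ | (40, 8) |

Equation (5.1) also holds for every $E_8\times E_8$ theory whose blocks are classical. If $\mu_2$ is trivial, a $Spin(32)/\mathbb Z_2$ dual exists by the criterion above. The general case follows because the two ends of the fused quiver of [1] contribute additively to $\widehat\kappa_R$ and $d_{CB}$. The first four $SU$ blocks reproduce the entries $E_7$, $E_7'$, $E_6$ and $E_6'$ of [1].

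Five choices of $W_0$ are missing from the second table, since they have $J=Spin(4)$ or $Spin(6)$. They give further checks of Theorem 1, which predicts that each is equivalent to a list of $SU$ blocks.

| $W_0$ | $\mathbf{1+3}$ | $\mathbf{1+3'}$ | $\mathbf4'$ | $\mathbf{1+5}$ | $\mathbf{3+3'}$ |
|---|---|---|---|---|---|
| $(c,\delta)$ from the quiver | (2, 3/2) | (98, 7/2) | (50, 5/2) | (10, 7/2) | (100, 4) |
| equivalent $SU$ blocks | $\mathbf2,\mathbf2$ | $\mathbf2',\mathbf2'$ | $\mathbf2,\mathbf2'$ | $\mathbf4$ | $\mathbf4'$ |

All five agree with the $SU$ table, and in each case the agreement depends on the parity term $o$.

## 6 Are there other T-dualities?

Theorems 1 and 2 classify the dualities inherited from the heterotic string. We close with a conditional argument that no others exist.

Assume that the charges of the gauge-neutral states of the reduced theory form exactly the lattice $\Phi^*\oplus U$, with its Narain pairing recorded by the 2-group structure. This is the lattice generated by the twisted and untwisted strings at infinity. We have not proved that the LST has no further charges.

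Under this assumption, let any other LST have the same untwisted reduction. Its momentum and winding span a hyperbolic plane $U'\subset\Phi\oplus U$. Decompactifying along $U'$ recovers that LST, and it also recovers the frame attached to $U'$ in Theorem 2. The two are then the same 6d theory. The counterexamples of Section 4 do not depend on this assumption.

Two situations lie outside our analysis. Reductions with discrete Wilson lines [9] can relate further pairs of theories. Cyclic singularities have an extra isometry, whose Wilson line is not part of the Narain moduli used here.
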